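\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Contraction groups modulo a closed subgroup\\ without tidy subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Baumgartner and Willis that the
contraction group of an automorphism of a totally disconnected locally
compact group, taken modulo a closed stable subgroup $H$, is the product
of the ordinary contraction group with $H$. The proof is a maximality
argument which needs only compactness and van Dantzig's theorem. It makes
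no use of tidy subgroups, and it applies to metrizable and non-metrizable
groups alike.
\end{abstract}

\section{Introduction}

Contraction groups occur in representation theory, through the Mautner
phenomenon \cite{Wang}, and in the study of semistable probability
measures on groups. The second subject leads to orbits which approach a
subgroup $H$ instead of the identity. One wants to know whether such an
orbit can be made to approach the identity by moving its initial point
within its $H$-coset. In the notation of Section~\ref{basic}, the question
is whether
\[
U_{\alpha/H}=U_\alpha H .
\]
For compact $H$ this was proved in Lie groups by Hazod and Siebert
\cite{HS} and in $p$-adic Lie groups by Dani and Shah \cite{DS}.

Baumgartner and Willis \cite[Theorem~3.8]{BW} proved the formula for every
closed $\alpha$-stable subgroup of a metrizable totally disconnected
locally compact group. It is the main result of their paper, from which
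they derive the Levi decomposition of parabolic subgroups and the
description of the scale by contraction groups; see \cite{Flat} for a
recent account. Metrizability was removed by Gl\"ockner \cite{Gl} for
automorphisms with small tidy subgroups, and by Jaworski
\cite[Theorem~1]{Jaw} in general. Bywaters, Gl\"ockner and Tornier
\cite[Theorem~A]{BGT} extended the formula to endomorphisms, which are not
considered here.

The proof in \cite{BW} starts from the factorization $V=V_+V_-$ of Willis'
tidying procedure \cite{Willis}. An inner recursion uses it to correct an
orbit step by step, and a limit of the corrected orbits eventually stays
in a given compact open subgroup. An outer recursion repeats this with $H$
replaced by smaller and smaller compact stable subgroups, proving at each
stage that the new orbit converges modulo the new subgroup. The extensions
in \cite{Jaw} and \cite{BGT} add a transfinite induction on a cardinal
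invariant to the metrizable case (the two methods are compared in the
introduction to \cite{BGT}). Closely related are the shadowing theorems of
Aoki \cite{Aoki}, for compact groups, and of Peng \cite{Peng}, for all
totally disconnected locally compact groups. Peng's proof also rests on
the factorization $V=V_+V_-$.

Theorem~\ref{main} below is therefore known, and our contribution is its
proof. We keep two ideas from \cite[Theorem~3.8 and Lemma~3.10]{BW}:
compact open subgroups are dealt with one at a time, and an orbit about to
leave such a subgroup is corrected by an element of $H$ which does not
spoil its past. What is new, as far as we know, is the source of the
correction. We consider the orbits which stay longest in the subgroup and
take an accumulation point of their exit points. Such a point
automatically respects every condition imposed on the orbits before. As a
result no factorization is needed, the inner recursion disappears, $H$ is
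never replaced by a smaller group, and there is no reduction to metrizable
groups.

Section~\ref{basic} contains the definitions and the standard facts we
use. The theorem is proved in Section~\ref{contraction}.

Our conventions are these. Groups are Hausdorff, automorphisms are
bicontinuous, $e$ is the identity element, and $\NN=\{0,1,2,\dots\}$. A
set $X$ is \emph{$\alpha$-stable} if $\alpha(X)=X$, and \emph{bounded} if
its closure is compact. ``Almost all'' means ``all but finitely many''. A
point is an \emph{accumulation point} of a sequence if each of its
neighborhoods contains terms of arbitrarily large index. Every bounded
sequence has one, whether or not the space is metrizable.

\section{Basic facts about convergence modulo a subgroup}\label{basic}

Throughout, $G$ is a totally disconnected locally compact group, $\alpha$
is an automorphism of $G$, and $H$ is a closed $\alpha$-stable subgroup.

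The only structural result we use is van Dantzig's theorem
\cite[Theorem~7.7]{HR}: \emph{the compact open subgroups of $G$ form a
base of neighborhoods of $e$.} If $O$ is such a subgroup, then $OH$ is a
union of right cosets of $O$, so it is both open and closed. Since $H$ is
closed,
\begin{equation}\label{closure}
H=\bigcap\,\{OH : O \text{ is a compact open subgroup of } G\}.
\end{equation}

\begin{definition}\label{def}
The \emph{contraction group} $U_\alpha$ consists of all $x\in G$ with
$\alpha^n(x)\to e$ as $n\to\infty$. The set $U_{\alpha/H}$ consists of all
$x\in G$ with $\alpha^n(x)H\to H$ in $G/H$. Thus $x\in U_{\alpha/H}$ if
and only if, for each compact open subgroup $O$, we have
$\alpha^n(x)\in OH$ for almost all $n\in\NN$.
\end{definition}

\begin{remark}
This is the definition of \cite{BGT}, and it is the condition that the
proof in \cite{BW} works with. The wording in \cite{BW} asks for the orbit
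to lie eventually in every neighborhood of $H$. For compact $H$ the two
conditions agree. For general $H$, allowing arbitrary neighborhoods can
only make $U_{\alpha/H}$ smaller, so the substantial inclusion
$U_{\alpha/H}\subseteq U_\alpha H$ proved below covers that reading too.

The easy inclusion does require Definition~\ref{def}. Take $G=\QQ_p^2$,
$\alpha(a,b)=(pa,p^{-1}b)$ and $H=\{0\}\times\QQ_p$. Then
$(1,1)\in U_\alpha H$, but the orbit of this point misses the neighborhood
$\{(a,b):|ab|_p<1\}$ of $H$.
\end{remark}

\section{Contraction groups modulo a subgroup}\label{contraction}

\subsection{The factorization}

We begin with the form in which the result is often applied
(cf.\ \cite[Proposition~3.7]{BW}).

\begin{proposition}\label{quotient}
Suppose that $H$ is normal. Let $q\colon G\to G/H$ be the quotient map and
$\overline{\alpha}$ the automorphism induced on $G/H$. Then
$q(U_\alpha)=U_{\overline{\alpha}}$.
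\end{proposition}

Since $q^{-1}(U_{\overline{\alpha}})=U_{\alpha/H}$ by definition, this is
a special case of the theorem.

\begin{theorem}[Baumgartner--Willis, Jaworski]\label{main}
Let $\alpha$ be an automorphism of a totally disconnected locally compact
group $G$, and let $H$ be a closed $\alpha$-stable subgroup of $G$. Then
$U_{\alpha/H}=U_\alpha H$.
\end{theorem}

Fix $x\in U_{\alpha/H}$. A \emph{deadline} is a pair $(W,k)$, where $W$ is
a compact open subgroup of $G$ and $k\in\NN$. For a set $\D$ of deadlines
put
\[
C(\D):=\{y\in xH : \alpha^n(y)\in W
        \text{ for all } (W,k)\in\D \text{ and all } n\ge k\}.
\]
This set is closed. It is compact if $\D$ is not empty, because it lies in
$\alpha^{-k}(W)$ for any $(W,k)\in\D$. Call $\D$ \emph{feasible} if
$C(\D)\neq\emptyset$.

\begin{lemma}\label{extend}
If $\D$ is feasible and $V$ is a compact open subgroup of $G$, then
$\D\cup\{(V,m)\}$ is feasible for some $m\in\NN$.
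\end{lemma}

\begin{proof}[Proof of the lemma]
Suppose not. Write $C:=C(\D)$, and for natural numbers $m\le t$ put
\[
C_{m,t}:=\{y\in C : \alpha^n(y)\in V \text{ for } m\le n<t\}.
\]
For fixed $m$ these sets decrease with $t$, are compact for $t>m$, and by
assumption have empty intersection. Since $C_{m,m}=C$ is not empty, there
is a \emph{largest} $t_m\ge m$ with $C_{m,t_m}\neq\emptyset$. Choose
$y_m\in C_{m,t_m}$ and put $z_m:=\alpha^{t_m}(y_m)$.

The sequence $(z_m)$ is bounded. Indeed, if $\D$ contains a deadline
$(W,k)$, then $z_m\in W$ for $m\ge k$. If $\D$ is empty, then
$\alpha^m(C)=\alpha^m(x)H$ meets $V$ for almost all $m$, and for those $m$
we have $t_m>m$ and hence $z_m\in\alpha(V)$.

Every sequence of natural numbers has a non-decreasing subsequence, so
there is an infinite set $S\subseteq\NN$ on which $t_m-m$ is
non-decreasing. Let $z$ be an accumulation point of $(z_m)_{m\in S}$. For
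each $j\in\ZZ$, continuity of $\alpha^j$ shows that $\alpha^j(z)$ lies in
any closed set which contains $\alpha^{t_r+j}(y_r)$ for almost all
$r\in S$. As $t_r\to\infty$, this has three consequences.
\begin{itemize}
\item[(a)] $z\in H$. For each compact open subgroup $O$ we have
$z_r\in\alpha^{t_r}(x)H\subseteq OH$ for almost all $r$, and
\eqref{closure} applies.
\item[(b)] $\alpha^j(z)\in W$ for all $(W,k)\in\D$ and all $j\in\ZZ$,
because $t_r+j\ge k$ for almost all $r$.
\item[(c)] $\alpha^{-j}(z)\in V$ whenever $m\in S$ and $1\le j\le t_m-m$,
because $r\le t_r-j<t_r$ for all $r\in S$ with $r\ge m$.
\end{itemize}

Now pick $m\in S$ with $z_m\in Vz$ and put
$y:=y_m\,\alpha^{-t_m}(z)^{-1}$, so that
\[
\alpha^n(y)=\alpha^n(y_m)\,\alpha^{n-t_m}(z)^{-1}\qquad(n\in\NN).
\]
By (a) we have $y\in xH$, and then $y\in C$ by (b). For $m\le n<t_m$ both
factors on the right lie in $V$, the second by (c). For $n=t_m$ their
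product is $z_mz^{-1}$, which is also in $V$. Hence $y\in C_{m,t_m+1}$,
contrary to the maximality of $t_m$.
\end{proof}

\begin{proof}[Proof of the theorem]
If $u\in U_\alpha$ and $h\in H$, then $\alpha^n(uh)H=\alpha^n(u)H\to H$.
Thus $U_\alpha H\subseteq U_{\alpha/H}$.

Conversely, let $x\in U_{\alpha/H}$. The empty set of deadlines is
feasible. So is the union of any chain of non-empty feasible sets, since
a chain of non-empty compact sets has non-empty intersection. By Zorn's
lemma there is a maximal feasible set $\D$. By Lemma~\ref{extend} it
contains a deadline $(V,m)$ for every compact open subgroup $V$. Any
$y\in C(\D)$ therefore belongs to $U_\alpha$, and
$x\in yH\subseteq U_\alpha H$.
\end{proof}

\subsection{The role of the hypotheses}

\begin{remark}
If $G$ is metrizable, as in \cite{BW}, Zorn's lemma can be omitted. Choose
compact open subgroups $V_1,V_2,\dots$ forming a base at $e$.
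Lemma~\ref{extend} yields successively $m_1,m_2,\dots$ such that each set
$\D_i:=\{(V_1,m_1),\dots,(V_i,m_i)\}$ is feasible. Any point in the
intersection of the nested compact sets $C(\D_i)$ lies in
$U_\alpha\cap xH$.
\end{remark}

\begin{remark}
The last paragraph of the proof of Lemma~\ref{extend} uses that $V$ and
the sets $W$ are subgroups, and this is where total disconnectedness is
essential. Jaworski \cite{Jaw2} has shown that, for an automorphism of a
compact group, the formula holds for all closed stable subgroups if and
only if there are arbitrarily small closed normal stable subgroups with
finite-dimensional quotient. In particular, the theorem fails for the
shift on $(\mathbb{R}/\ZZ)^{\ZZ}$.
\end{remark}

\end{document}
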